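# Time-optimal transfer of arbitrary states from single-photon-state qubits to coherent-state qubits through one coupler

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to transfer an arbitrary state of $n$ single-photon-state (SPS) qubits onto $n$ coherent-state (CS) qubits of amplitude $\alpha$, using $2n$ linear cavities and one two-level coupler. No auxiliary qubit, measurement or dispersive approximation is needed. If no coupling exceeds $g$, the transfer with error $\varepsilon$ takes time $O(\alpha\sqrt{n\ln(n\alpha/\varepsilon)}/g)$. We also determine the optimal time at large amplitude, including its constant. It is $(1+o(1))\,\alpha n/(g m_n)$, where $m_n$ is the mean distance from the origin of an $n$-step random walk. For many qubits this is $\sqrt{\pi/2}\,\alpha\sqrt n/g$. The lower bound holds for a coupler with any number of levels and keeps all counter-rotating terms.

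## I. Introduction

A cavity can store a qubit in its vacuum and one-photon states (an SPS qubit) or in two coherent states $|\pm\alpha\rangle$ (a CS qubit). The first encoding needs little energy, while the second has logical states that are easy to tell apart. A processor that uses both must convert between them, preferably with few nonlinear elements and in a short time.

Su, Zhang and Yang [1] proposed a converter for the two-dimensional family of GHZ-type states. It uses $2n$ cavities, a coupler qutrit, and an auxiliary qubit in each of $n-1$ cavities. Its analysis rests on the dispersive and rotating-wave approximations (RWA). The stated duration does not contain $n$, but at bounded coupling $g$ its conditions force a duration of at least $\pi\sqrt{n-1}/g$ (Sec. IV). Other single-coupler schemes move multiqubit states without changing the encoding [2–4]. Single-qubit maps of the kind in Refs. [5,6] can be applied one cavity at a time, which takes a time of order $\alpha n/g$.

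Our goal is to convert all $2^n$ amplitudes, and to find the least time in which this can be done. We use cavities $1,\dots,n$ and $1',\dots,n'$, with annihilation operators $a_j$ and $b_j$. In the interaction picture, with $\hbar=1$,

$$
H(t)=H_c(t)+\sigma_z\sum_{j=1}^n\left[g_j(t)a_j^\dagger+g_{j'}(t)b_j^\dagger+\text{h.c.}\right],\qquad |g_j|,|g_{j'}|\le g. \tag{1}
$$

The coupler Hamiltonian $H_c$ is unrestricted, so coupler rotations take no time. The coupler starts in $|\uparrow\rangle$, where $\sigma_z=1$, and the primed cavities start in the vacuum.

Label the SPS basis by $x\in\{\pm1\}^n$, with $x_j=1$ for no photon and $x_j=-1$ for one photon. The task is

$$
\sum_x c_x|x\rangle\ \longrightarrow\ \Psi=\sum_x c_x|x_1\alpha\rangle_{1'}\cdots|x_n\alpha\rangle_{n'}, \tag{2}
$$

with the unprimed cavities left empty and the coupler back in $|\uparrow\rangle$. The $c_x$ may be vectors in a reference system.

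The pulses may depend on classical random bits, drawn beforehand and independently of the input. A protocol has *error* $\varepsilon$ if, for every normalized input, the norm distance between its output and (2), averaged over these bits, is at most $\varepsilon$. Input-independent global phases are ignored throughout.

The map (2) has norm $(1+e^{-2\alpha^2})^{n/2}$. Error $\varepsilon$ is therefore possible only if $\alpha^2\ge\frac12\ln(n/\varepsilon)-O(1)$. Define

$$
m_n=\mathbb E\,|u_1+\dots+u_n|,\qquad T_0=\frac{\alpha n}{g\,m_n},\qquad L=\ln\frac{n\alpha}{\varepsilon}, \tag{3}
$$

where the $u_j$ are independent uniform signs. Hölder's inequality gives $n/3\le m_n^2\le n$, and $m_n\sim\sqrt{2n/\pi}$ for large $n$.

**Theorem 1.** *There are absolute constants $C_0$ and $C$ such that, for $n\ge1$, $0<\varepsilon\le1/8$ and $\alpha^2\ge C_0\ln(n/\varepsilon)$, the Hamiltonian (1) performs the transfer (2) with error $\varepsilon$ in either of the times*

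$$
\text{(a)}\quad T\le \frac{C\alpha\sqrt{nL}}{g},\qquad\qquad
\text{(b)}\quad T\le T_0+\frac{C\alpha^{4/5}L^{5/2}\sqrt n}{\varepsilon g}.
$$

**Theorem 2.** *Every protocol with error $\varepsilon\le1/8$, in the model (1) or in the larger class of Sec. IV, has*

$$
T\ge T_0\left(1-4\sqrt{\frac{\varepsilon}{n}}-\frac{1}{\alpha\sqrt{2n}}\right).
$$

Thus (a) is optimal up to a factor $O(\sqrt L)$ whenever $\varepsilon/n\le1/64$. If $\varepsilon/n\to0$ and $L^{5/2}/(\varepsilon\alpha^{1/5})\to0$, the two theorems show that the optimal time is $(1+o(1))T_0$. For $n=1,2,3,4$, the values of $gT_0/\alpha$ are $1,2,2,8/3$. For large $n$,

$$
T_0\sim\sqrt{\frac{\pi}{2}}\;\frac{\alpha\sqrt n}{g}.
$$

Several ingredients come from earlier work.

- Devulapalli *et al.* [7] showed that free particles can be routed through the center of a star in optimal time $\Theta(\sqrt n)$, using collective modes. Yin [8] combined Fourier modes with randomization to speed up circuits under all-to-all interactions. These are the closest precedents for the $\sqrt n$ scaling.
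- Phase gates built from conditional displacements by quantum signal processing [9] were analyzed by Yang, Jin, Liu and Wang [10]. We need a version with a sharp leading cost.
- Zhou and Lucas [11] proved an $\Omega(\alpha)$ time bound for preparing cat states in one mode.
- Flattening a vector with random signs and a Fourier transform is due to Ailon and Chazelle [12]. Recovering a vector from the signs of random projections is standard in one-bit compressed sensing [13].

To our knowledge, the conversion (2) in time sublinear in $n$ and the value $T_0$ are new. The main new step is an amplifier that runs at the speed limit and whose error is cancelled in advance, while the fields are still small.

Section II develops the required interactions. Section III proves Theorem 1, and Sec. IV proves Theorem 2. Section V discusses implementation without the RWA, and Sec. VI concludes. Below, $C$ denotes absolute constants that may change from line to line, and $Z$ is a standard normal variable.

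## II. Types of interaction and state evolution

### A. Conditional displacement of a collective mode

Call a mode $c=\sum_j w_ja_j$ *flat* if $\sum_j|w_j|^2=1$ and $|w_j|^2\le2/n$, and likewise for the primed cavities. Its quadratures are $Y=(e^{-i\theta}c+e^{i\theta}c^\dagger)/\sqrt2$.

The choice $g_j=ge^{i\theta}w_j^*/\max_l|w_l|$ generates the pulse $e^{-i\kappa\sigma_zY}$ in time $|\kappa|\max_l|w_l|/(\sqrt2g)$. This time is exactly $|\kappa|t_0$ when all $|w_j|$ are equal, where

$$
t_0=\frac{1}{\sqrt{2n}\,g}. \tag{4}
$$

It is at most $\sqrt2|\kappa|t_0$ for any flat mode. Coupler rotations replace $\sigma_z$ by any other Pauli operator. We call the sum of $|\kappa|$ over a pulse sequence its *area*.

### B. Phase gates on a quadrature

**Lemma 1.** *Let $f$ be real, with period $\ell$ and Lipschitz constant $\Gamma$. For $w\ge1$ put $f_w(y)=\mathbb E f(y+wZ)$. For $0<\delta<1$ there is a sequence $V$ of rotations and pulses on $Y$ with $\|V-e^{-i\sigma_zf_w(Y)}\|\le\delta$ and area at most*

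$$
B=\Gamma e^{1/(2w^2)}+\ln\left[8(1+\ell)/\delta^2\right]. \tag{5}
$$

*Proof.* Put $\Gamma'=\Gamma e^{1/(2w^2)}$ and $\kappa=2\pi/\ell$. The function $f_w$ is entire. Continuing the Gaussian kernel gives $|f_w'(y+it)|\le\Gamma'$ for $|t|\le1$. Since $f_w$ is real on the real axis, $|\mathrm{Im}\,f_w(y\pm i)|\le\Gamma'$.

Shifting the contour now bounds the $k$th Fourier coefficient of $F=e^{-if_w}$ by $e^{\Gamma'-\kappa|k|}$. The terms with $\kappa|k|>B$ therefore sum to at most

$$
2(1+\ell)e^{\Gamma'-B}=\delta^2/4.
$$

Drop these terms and divide by $1+\delta^2/4$. The result is a Laurent polynomial $P$ in $z=e^{i\kappa y}$ of degree $d\le B/\kappa$, with $|P|\le1$ and $|P-F|\le\delta^2/2$.

We use the following result of Ref. [9]. Any polynomial of degree at most $2d$ that is bounded by 1 on the unit circle is the upper-left entry of a product of $2d$ factors $\mathrm{diag}(z,1)$ interleaved with constant unitaries. Apply it to $z^dP$, and replace each factor by

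$$
z^{-1/2}\,\mathrm{diag}(z,1)=e^{i\kappa\sigma_zy/2}.
$$

The product $V(y)$ has upper-left entry $P$ and area $d\kappa\le B$. Its determinant is constant, so a final diagonal rotation puts it in $SU(2)$ without changing that entry. Then

$$
\|V(y)-e^{-i\sigma_zf_w(y)}\|^2=2-2\,\mathrm{Re}(F^*P)\le\delta^2. \qquad\square
$$

If $Y$ is replaced by $\lambda Y$, the area is multiplied by $|\lambda|$. With the coupler in $|\uparrow\rangle$, the lemma applies $e^{-if_w(Y)}$ to the cavities and returns the coupler to $|\uparrow\rangle$, up to error $\delta$.

As in Ref. [10], this also gives *shears* $e^{-i\gamma Y^2/2}$. Let $|\gamma|\le2$ and $R\ge1$. Take $f(0)=0$, and let $f'$ be the triangle wave of period $8R$ that equals $\gamma y$ on $[-2R,2R]$. Then $|f(y)-\gamma y^2/2|\le2(|y|-2R)_+^2$. For $|y|\le R$ it follows that

$$
|f_1(y)-\gamma y^2/2-\gamma/2|\le2\,\mathbb E(|Z|-R)_+^2\le2e^{-R^2/2}.
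$$

A shear thus has area $O(R+\ln(R/\delta))$. Its error on a vector $\phi$, with the coupler in $|\uparrow\rangle$, is at most

$$
(\delta+2e^{-R^2/2})\|\phi\|+2\|\mathbb 1(|Y|>R)\,\phi\|. \tag{6}
$$

### C. Gaussian operations on $n$ cavities

Call a single-mode gate *elementary* if it is a phase rotation, or a squeezing by a factor $\lambda\in[1/2,2]$. Each is a product of at most six shears with $|\gamma|\le2$.

To see this, let $U(\gamma)$ and $U^T(\gamma)$ be the upper and lower unipotent $2\times2$ matrices, which describe shears along the two axes. A rotation by $|\theta|\le\pi/2$ is $U(-\tan\frac\theta2)U^T(\sin\theta)U(-\tan\frac\theta2)$, and two such rotations give any angle. Also $\mathrm{diag}(\lambda,1/\lambda)=J(\lambda)J(-1)$, where $J(\lambda)=U(\lambda)U^T(-1/\lambda)U(\lambda)$.

**Lemma 2.** *Let $W$ be an $n\times n$ unitary with $|W_{kj}|^2\le2/n$, and let $s_j$ be independent uniform signs. Let $G_s$ apply a prescribed elementary gate to each mode $c_k=\sum_jW_{kj}s_ja_j$. For $\nu\ge1$ and $0<\delta\le1/2$, put $L'=\ln(n\nu/\delta)$. There is a sequence $V_s$ of area $O(n\sqrt{\nu L'}+nL')$ such that*

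$$
\mathbb E_s\|(V_s-G_s)\,\phi\,|\uparrow\rangle\|\le\delta+2\|\mathbb 1(N>n\nu)\,\phi\| \tag{7}
$$

*for every vector $\phi$ that is independent of $s$ and has norm at most 2. Here $N=\sum_ja_j^\dagger a_j$.*

*Proof.* The component with $N>n\nu$ gives the last term in (7). So suppose $N\le n\nu$, and normalize $\phi$.

A quadrature of $c_k$ has the form $Y=\sum_js_j|W_{kj}|\tilde q_j$, where the $\tilde q_j$ are commuting local quadratures that do not depend on $s$. A thermal state with one photon on average has quadrature variance $3/2$. Hence $\mathrm{Tr}[e^{\tilde q^2/4}2^{-a^\dagger a}]=4$ for one cavity. Bounding the operator norm by the Hilbert–Schmidt norm gives $\|e^{|\tilde q|^2/8}2^{-N/2}\|^2\le4^n$, and so

$$
\langle e^{|\tilde q|^2/4}\rangle_\phi\le4^n2^{n\nu}\le e^{3n\nu}.
$$

For any $v>0$, except with probability $e^{-v}$, a joint measurement of the $\tilde q_j$ therefore yields $\sum_j|W_{kj}|^2\tilde q_j^2\le24\nu+8v$.

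Hoeffding's inequality states that $\Pr(|\sum_js_jy_j|>R)\le2e^{-R^2/(2|y|^2)}$ for a fixed real vector $y$. Applying it to the measured values gives

$$
\mathbb E_s\Pr\left(|Y|>\sqrt{v(48\nu+16v)}\right)\le3e^{-v}. \tag{8}
$$

Now write $G_s$ as at most $6n$ shears. Pull the quadrature of any one shear back through the preceding ideal shears. It becomes a bounded multiple of a quadrature of the same mode $c_k$, with coefficients independent of $s$. Thus (8), with $v=CL'$, controls the last term of (6) for $R=C(\sqrt{\nu L'}+L')$. Summing the $6n$ errors and using Jensen's inequality proves (7). $\square$

The inverse sequence takes $G_s\phi$ to $\phi$ with the same area and error. We use Lemma 2 in two ways.

*Spreading.* Take $W=\mathsf F$, the Fourier matrix, and multiply mode $c_k$ by the chirp phase $D_k=e^{i\pi k(k+n)/n}$. This gives a vacuum-preserving unitary $\mathcal M$ with

$$
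\tilde a_j\equiv\mathcal Ma_j\mathcal M^\dagger=\sum_ls_j(\mathsf F^\dagger D\mathsf F)_{jl}s_l\,a_l. \tag{9}
$$

The sequence $D_k$ has period $n$, and $\sum_kD_{k+r}D_k^*=0$ for $r\not\equiv0\pmod n$. Every entry of $\mathsf F^\dagger D\mathsf F$ therefore has modulus $n^{-1/2}$. So $\mathcal M$ moves the content of each cavity $j$ into a flat mode $\tilde a_j$. We write $\mathcal M'$ and $\tilde b_j$ for the primed versions.

*Squeezing.* Take the real orthogonal matrix $W_{kj}=n^{-1/2}[\cos(2\pi jk/n)+\sin(2\pi jk/n)]$. The squeezing generator $\sum_j(q_jp_j+p_jq_j)$ is invariant under real orthogonal changes of modes. Squeezing all the $c_k$ equally is thus the same as squeezing all the cavities equally.

## III. Transfer of arbitrary SPS-qubit states onto CS qubits

Put $\rho=\sqrt2\alpha$. Choose the axes $(q_j,p_j)$ of the primed cavities so that $|\pm\alpha\rangle$ is centered at $\pm(q_0,p_0)$, where $q_0^2+p_0^2=\rho^2$. Let $S$ squeeze each primed cavity by a factor $\mu$:

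$$
S^\dagger q_jS=\mu q_j,\qquad S^\dagger p_jS=p_j/\mu.
$$

The two parts of Theorem 1 use different parameters.

- For (a), take $\mu=1$ and $p_0=0$, and stop after step (iii).
- For (b), take $\mu=\rho^{1/5}$ and $p_0=\mu^3$, and perform all six steps.

We take $C_0$ large enough that $q_0\ge\rho/2$ and $(1+e^{-2\alpha^2})^n\le2$. Then $\|\Psi\|\le\sqrt2$ and $L=O(\alpha^2)$. For any operator $O_j$ on cavity $j'$, the tensor-product form of (2) gives

$$
\|O_j\Psi\|\le2\max_\pm\|O_j|\pm\alpha\rangle\|. \tag{10}
$$

Each step is allowed an error $\varepsilon/6$, evaluated on its ideal input. These errors add because all operations are unitary. Each use of Lemma 2 has fresh signs, and in each use $L'=O(L)$.

**Step (i): Spread the SPS qubits.** Apply $\mathcal M$. The input has at most $n$ photons, so Lemma 2 with $\nu=1$ gives area $O(nL)$. Qubit $j$ now occupies the flat mode $\tilde a_j$.

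**Step (ii): Convert the qubits in the collective modes.** Draw the signs that define $\mathcal M'$. For $j=1,\dots,n$, let $(X_a,P_a)$ and $(X_b,P_b)$ be the quadratures of $\tilde a_j$ and $\tilde b_j$. Perform the following four operations, each with error at most $\varepsilon/(Cn)$.

1. In case (b), squeeze the vacuum of $\tilde b_j$ so that $X_b$ has variance $1/(2\mu^2)$. This takes $\lceil\log_2\mu\rceil$ elementary gates. The intermediate states are centered Gaussians with quadrature variances $O(\mu^2)$. Equation (6) with $R=C\mu\sqrt L$ gives area $O(\mu L^2)$.

2. Move the qubit into the coupler. The operator
$$
H_{\rm ex}=(X_a\sigma_x+P_a\sigma_y)/\sqrt2=\tilde a_j|\downarrow\rangle\langle\uparrow|+\text{h.c.}
$$
generates a resonant exchange: $e^{-i\pi H_{\rm ex}/2}$ fixes $|\uparrow,0\rangle$ and sends $|\uparrow,1\rangle$ to $-i|\downarrow,0\rangle$. Realize it by alternating pulses on $X_a\sigma_x$ and $P_a\sigma_y$ in $m$ equal slices. The ideal state never has more than one photon in $\tilde a_j$, so Taylor's formula bounds the error of each slice by $O(m^{-2})$. Take $m=\lceil Cn/\varepsilon\rceil$. The area is $\pi/\sqrt2$ for every $m$. A rotation removes the factor $-i$.

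3. Apply the pulse $\exp[i\sigma_z(\mu p_0X_b-q_0P_b/\mu)]$, of area at most $\mu p_0+q_0/\mu$. The two logical states become $|\uparrow\rangle S^\dagger|\alpha\rangle$ and $|\downarrow\rangle S^\dagger|-\alpha\rangle$, written in the mode $\tilde b_j$.

4. Reset the coupler. In these two states, $\mu X_b$ is Gaussian with mean $\pm q_0$ and variance $1/2$. Let $f$ have period $4q_0$, equal $0$ on $[1,2q_0-1]$, equal $\pi/2$ on $[-2q_0+1,-1]$, and be linear in between. Lemma 1 implements $e^{i\sigma_yf_1(\mu X_b)}$ with area $O(\mu L)$. This gate returns both branches to $|\uparrow\rangle$. The variable $\mu X_b+Z$ has variance $3/2$, so Jensen's inequality and the Gaussian tail bound limit the residual error on each branch to $3e^{-(q_0-1)^2/6}$. For large $C_0$ this is below $\varepsilon/(Cn)$.

Each bound holds uniformly on the two-dimensional logical space. As in (10), it therefore holds up to a constant when the other qubits are present. After all $n$ rounds the unprimed cavities are empty and the primed ones hold

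$$
\mathcal M'S^\dagger\Psi. \tag{11}
$$

The area is $O(n(\alpha+L))$ in case (a) and $O(n\mu^4L^2)$ in case (b).

**Step (iii): Return to the individual cavities.** Apply the inverse of the sequence for $\mathcal M'$, obtaining $S^\dagger\Psi$. This vector does not depend on the signs, so Lemma 2 applies to it.

In case (a), $2^{b^\dagger b/2}|\pm\alpha\rangle=e^{\alpha^2/2}|\pm\sqrt2\alpha\rangle$ implies $\langle2^N\rangle_\Psi\le(2e^{\alpha^2})^n$. With $\nu=4\alpha^2$ we get $\|\mathbb 1(N>n\nu)\Psi\|^2\le e^{-\alpha^2}$. The area is $O(n\alpha\sqrt L)$, which dominates the earlier steps. Multiplying by $\sqrt2t_0$ proves **Theorem 1(a)**.

In case (b), $q_0/\mu\le\mu^4$ and $\mu p_0=\mu^4$. By (10), $S^\dagger\Psi$ has $\langle N\rangle\le Cn\mu^8$. Markov's inequality allows $\nu=C\mu^8/\varepsilon^2$, so the area is $O(n\mu^4L/\varepsilon)$.

It remains, in case (b), to apply $S$ at the speed limit. Using Lemma 2 directly would cost logarithmic factors. Instead we use the small momentum $p\approx p_0x$ as a signal that steers a large displacement of $q$.

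Let $f(y)$ now be the distance from $y$ to the nearest multiple of $\rho$, and put $h=f_\mu'$. The function $h$ is odd, satisfies $|h|\le1$ and $|h'|\le1/\mu$, and is a smoothed sign function near the origin. Set $K=\lceil\mu^2\rceil$, draw $Kn$ independent uniform vectors $u^{(r)}\in\{\pm1\}^n$, and define

$$
\Phi(p)=\tau\sum_{r=1}^{Kn}f_\mu\!\left(\frac{u^{(r)}\cdot p}{\sqrt n}\right),\qquad
\tau=\frac{q_0\sqrt n}{Km_n}. \tag{12}
$$

The gate $e^{-i\Phi(p)}$ displaces $q$ by $\nabla\Phi(p)$, which is only roughly $q_0x$. We cancel the discrepancy through the exact identity

$$
S=e^{-i\Phi(p)}\,S\,e^{i\Phi(p/\mu)}. \tag{13}
$$

The last three steps apply these factors from right to left. The middle factor is cheap because it produces the state $\chi=e^{i\Phi(p)}\Psi$, whose amplitude is only of order $\mu^4=\rho^{4/5}$.

**Lemma 3.** *Averaged over the $u^{(r)}$, one has $\langle|q|^2\rangle_\chi\le Cn\mu^8$ and $\langle|p|^2\rangle_\chi\le Cn\mu^6$.*

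*Proof.* The momentum distributions of $\chi$ and $\Psi$ are equal, so the second bound follows from (10). For the first, write

$$
e^{-i\Phi}q_j\chi=(q_j-q_0\,\mathrm{sgn}\,p_j)\Psi+(q_0\,\mathrm{sgn}\,p_j-\partial_j\Phi)\Psi. \tag{14}
$$

On $|\pm\alpha\rangle$, the operator $q_j-q_0\,\mathrm{sgn}\,p_j$ gives a vector of norm at most $1+2\rho e^{-p_0^2/2}\le C$. By (10), the squared norms of the first terms in (14) sum to $O(n)$.

The second term involves only $p$. Fix $p$, and put $x=\mathrm{sgn}\,p$ and $\xi=p-p_0x$. For a uniform sign vector $u$, with $\mathrm{sgn}\,0=0$, symmetry gives

$$
\mathbb E[\mathrm{sgn}(u\cdot x)\,u]=\frac{m_n}{n}\,x. \tag{15}
$$

Let $e(u)=h(u\cdot p/\sqrt n)-\mathrm{sgn}(u\cdot x)$. Equations (12) and (15) give

$$
\mathbb E\,\nabla\Phi-q_0x=\frac{q_0n}{m_n}\,\mathbb E[e(u)\,u].
$$

The coordinates of $u$ are orthonormal random variables, so Bessel's inequality gives $|\mathbb E[e\,u]|^2\le\mathbb E\,e^2$. The $Kn$ independent terms of $\nabla\Phi$ have total variance at most $Kn\tau^2$. Using $m_n^2\ge n/3$, we obtain

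$$
\mathbb E\,|\nabla\Phi-q_0x|^2\le3n\rho^2\left(\mathbb E\,e^2+K^{-1}\right). \tag{16}
$$

To bound $\mathbb E\,e^2$, put $\zeta=u\cdot x/\sqrt n$. Replacing the argument of $h$ by $p_0\zeta$ changes $h$ by at most $|\xi|^2/(n\mu^2)$ in mean square. If $\zeta=0$, then $h(p_0\zeta)=\mathrm{sgn}\,\zeta$. Otherwise $h(p_0\zeta)=\mathbb E_Zf'(p_0\zeta+\mu Z)$, and the integrand equals $\mathrm{sgn}\,\zeta$ unless

$$
\mu|Z|\ge p_0|\zeta|\qquad\text{or}\qquad|p_0\zeta+\mu Z|\ge\rho/2.
$$

Each integer value of $u\cdot x$ has probability at most $n^{-1/2}$, so $\Pr(0<|\zeta|\le y)\le2y$. The first event, with $\zeta\ne0$, therefore has probability at most $2\mu/p_0=2\mu^{-2}$. By Chebyshev's inequality, the second has probability at most $4(p_0^2+\mu^2)/\rho^2\le8\mu^{-4}$. Hence

$$
\mathbb E\,e^2\le C\mu^{-2}\left(1+|\xi|^2/n\right).
$$

Since $\rho^2/\mu^2=\mu^8$, the right side of (16) is at most $C\mu^8(n+|\xi|^2)$.

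Finally, $|p_j-p_0\,\mathrm{sgn}\,p_j|\le|p_j\mp p_0|$ for both signs. Equation (10) then gives $\langle|\xi|^2\rangle_\Psi\le Cn$. Integrating (16) against $|\Psi(p)|^2$ completes the proof. $\square$

**Step (iv): Cancel the amplifier's error in advance.** Apply $e^{i\Phi(p/\mu)}$, which takes $S^\dagger\Psi$ to $S^\dagger\chi$. Use the inverse of the sequence in step (vi), with every pulse divided by $\mu$. By (17) below, the area is $O(n(\mu^4+\mu L))$.

**Step (v): Undo the squeezing at small amplitude.** Apply $S$ in $\lceil\log_2\mu\rceil=O(L)$ stages, each with factor at most 2. Each intermediate state is $\chi$ with $q$ divided, and $p$ multiplied, by some $\lambda\in[1,\mu]$. By Lemma 3, its mean photon number, averaged over the $u^{(r)}$, is at most $Cn\mu^8$.

Use Lemma 2 with $\nu=C\mu^8L^2/\varepsilon^2$. By the Markov and Jensen inequalities, each stage then has mean error $\varepsilon/(CL)$. The total area is $O(n\mu^4L^{5/2}/\varepsilon)$, and the result is $\chi$.

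**Step (vi): Amplify.** Apply $e^{-i\Phi(p)}$, obtaining $\Psi$. This gate is a product of $Kn$ phase gates. Lemma 1 implements each one with $\Gamma=\tau$, $w=\mu$, $\ell=\rho$ and $\delta=\varepsilon/(CKn)$. Since $e^{1/(2\mu^2)}\le1+\mu^{-2}$, the total area is at most

$$
Kn\left[\tau(1+\mu^{-2})+O(L)\right]=\frac{q_0n^{3/2}}{m_n}+O\!\left(n(\mu^3+\mu^2L)\right). \tag{17}
$$

Every quadrature $u^{(r)}\cdot p/\sqrt n$ has equal weight on all cavities, so a unit of area takes exactly the time $t_0$. The leading term of (17) takes the time

$$
\frac{q_0n}{\sqrt2\,gm_n}\le T_0.
$$

All other contributions have total area $O(n\alpha^{4/5}L^{5/2}/\varepsilon)$. This proves **Theorem 1(b)**. $\square$

Three points deserve mention.

(i) The inverse pulse sequence converts CS qubits back into SPS qubits in the same time and with the same error.

(ii) The guarantee holds for each input, including one entangled with a reference system. Only the classical signs are averaged over.

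(iii) In step (vi), the force along each sign pattern $u$ is essentially the majority vote $\mathrm{sgn}(u\cdot x)$. By (15), each cavity then advances at a fraction $m_n/n$ of its maximal speed. The next section shows that no protocol does better.

## IV. Lower bound on the operation time

We prove Theorem 2 for the larger class

$$
H(t)=H_R(t)+\sum_j\left[\omega_j(t)b_j^\dagger b_j+\eta_j(t)b_j^\dagger+\eta_j^*(t)b_j\right]+A(t)\sum_j\left[g_{j'}(t)b_j^\dagger+\text{h.c.}\right]. \tag{18}
$$

Here $|g_{j'}|\le g$, and $A(t)$ is Hermitian with $\|A(t)\|\le1$. Both $H_R$ and $A$ act on the rest of the system, which may contain a multilevel coupler, the unprimed cavities and any auxiliary qubits. The tunings $\omega_j$ and drives $\eta_j$ are unrestricted. No RWA is made.

The controls are piecewise continuous and fixed in advance, possibly at random. We assume the usual regularity that the propagator is the strong limit of its time-sliced product formula. The primed cavities may start in any state that is independent of the input, including a squeezed one. We require only that each basis input $x$ yield $|x_1\alpha\rangle\cdots|x_n\alpha\rangle$ within mean trace distance $\varepsilon$. This is weaker than having error $\varepsilon$.

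*Proof of Theorem 2.* Fix the random bits so that the trace distance, averaged over $x$, is at most $\varepsilon$. Let $\mathcal G$ be the set of inputs with trace distance at most $1/4$. It contains a fraction at least $1-4\varepsilon$ of all inputs.

Remove the $\omega_j$ by passing to the interaction picture. Choose the phase of each $b_j$ so that $|\pm\alpha\rangle$ is centered at $q_j=\pm\rho$, where $\rho=\sqrt2\alpha$. These changes preserve $|g_{j'}|$. For $y\in\{\pm1\}^n$, define

$$
Q_y=\sum_jy_jq_j,\qquad R_y=\sqrt2\int_0^T\Big|\sum_jy_j\,\mathrm{Im}\,g_{j'}(t)\Big|\,dt. \tag{19}
$$

Consider one time slice. The term $H_R$ commutes with $Q_y$, and the drives translate $Q_y$ by a fixed number. On the spectral subspace $A=a$, the coupling translates it by $\sqrt2\,a\sum_jy_j\,\mathrm{Im}\,g_{j'}\,dt$, with $|a|\le1$.

Let $d_y$ be the total translation caused by the drives. For every $v$, the propagator maps the subspace $Q_y\le v$ into $Q_y\le v+d_y+R_y$. It also maps $Q_y\ge v$ into $Q_y\ge v+d_y-R_y$. Both statements hold for the sliced products and pass to the strong limit.

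Take $v$ to be a median of the initial distribution of $Q_y$, which does not depend on the input. At time $T$, every input then satisfies

$$
\Pr(Q_y>v+d_y+R_y)\le\tfrac12,\qquad\Pr(Q_y<v+d_y-R_y)\le\tfrac12. \tag{20}
$$

In the ideal output for $x$, the variable $Q_y$ is Gaussian with mean $\rho\,x\cdot y$ and variance $n/2$. It exceeds $\rho\,x\cdot y-\sqrt n$ with probability above $0.9$, and lies below $\rho\,x\cdot y+\sqrt n$ with the same probability. For $x\in\mathcal G$, the actual probabilities are above $0.65$. Comparison with (20) gives, for all $x,x'\in\mathcal G$,

$$
2R_y\ge\rho\,(x-x')\cdot y-2\sqrt n.
$$

Let $\mathrm{dist}(y)$ be the Hamming distance from $y$ to $\mathcal G$. Choosing $x$ nearest to $y$ and $x'$ nearest to $-y$ gives

$$
R_y\ge\rho\left[n-\mathrm{dist}(y)-\mathrm{dist}(-y)\right]-\sqrt n. \tag{21}
$$

Now let $y$ be uniform. Changing one coordinate changes $\mathrm{dist}$ by at most 1, so McDiarmid's inequality [14] gives $\Pr(\mathrm{dist}\le\mathbb E\,\mathrm{dist}-r)\le e^{-2r^2/n}$. Taking $r=\mathbb E\,\mathrm{dist}$ and using $\Pr(\mathrm{dist}=0)\ge1-4\varepsilon\ge e^{-8\varepsilon}$ yields $\mathbb E\,\mathrm{dist}\le2\sqrt{n\varepsilon}$.

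The function $\gamma\mapsto\mathbb E|y\cdot\gamma|$ is convex and equals $gm_n$ at every vertex of $[-g,g]^n$. Thus $\mathbb E R_y\le\sqrt2\,gm_nT$. Averaging (21) gives

$$
\sqrt2\,gm_nT\ge\rho\left(n-4\sqrt{n\varepsilon}\right)-\sqrt n,
$$

which is Theorem 2. $\square$

Theorem 2 concerns arbitrary inputs, so it does not apply to the GHZ family alone. The protocol of Ref. [1] nevertheless has the same growth with $n$ at fixed $g$, as we now check.

That protocol gives all primed cavities the same dispersive shift $\lambda=|g_{j'}|^2/|\Delta_{j'}|$ and waits for a time $\pi/\lambda$. Its condition for suppressing cavity–cavity exchange, Eq. (5) there, then requires

$$
|\Delta_{j'}-\Delta_{k'}|\gg\lambda\sqrt{|\Delta_{j'}\Delta_{k'}|}\left(|\Delta_{j'}|^{-1}+|\Delta_{k'}|^{-1}\right)\ge2\lambda.
$$

One of the $n$ detunings must therefore have modulus at least $(n-1)\lambda$. This gives $g^2\ge(n-1)\lambda^2$, and hence $\pi/\lambda\ge\pi\sqrt{n-1}/g$.

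## V. Possible experimental implementation

Conditional displacements can be produced by a modulated longitudinal coupling [15], and they have been demonstrated in circuit QED [16,17]. Equation (1) allows the phase of each coupling to be chosen freely. Suppose instead that the hardware offers only a real coupling $\sigma_z\sum_jG_j(t)(a_j+a_j^\dagger)$, with $|G_j|\le g$ and fixed cavity frequencies $\omega_j$.

The RWA, whose removal was left open in Ref. [1], is not needed for this coupling. Because $\sigma_z^2=1$, the interaction-picture Hamiltonians at different times commute up to a number. The exact propagator is, up to a global phase,

$$
\exp\Big[-i\sigma_z\sum_j(\beta_ja_j^\dagger+\text{h.c.})\Big],\qquad\beta_j=\int G_j(t)e^{i\omega_jt}\,dt.
$$

Applying $G_j(t)=G\,\mathrm{sgn}\cos(\omega_jt-\varphi_j)$ for a whole number of half periods, of total length $t$, gives $\beta_j=(2/\pi)Gte^{i\varphi_j}$. Any pulse of duration $t$ in the model (1) is thus reproduced exactly in time at most $\pi t/2+\pi/\omega_{\min}$. The sharp constant in $T_0$ refers to the model (1).

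The results have the following limits.

- The quoted times exclude any dead time between pulses. The number of pulses is polynomial in $n$, $\alpha$ and $1/\varepsilon$. Protocol (a) uses $O(n\alpha^2L)$ pulses, plus $O(n^2/\varepsilon)$ for the exchanges in step (ii). A native resonant coupling would replace each sliced exchange by one pulse.
- The constants $C_0$ and $C$ have not been optimized. The correction in Theorem 1(b) is small only for $\alpha\gg(L^{5/2}/\varepsilon)^5$, far beyond present cavity amplitudes. At smaller amplitudes, a factor $O(\sqrt L)$ remains between the upper and lower bounds.
- Dissipation and control errors are not included, and we report no numerical simulation.

## VI. Conclusion

One two-level coupler suffices to convert an arbitrary state of $n$ SPS qubits into CS qubits in time $O(\alpha\sqrt{nL}/g)$. This extends the conversion of Ref. [1] from a two-dimensional family to the whole $2^n$-dimensional space, removes its auxiliary qubits, and replaces its dispersive approximation by a proven error bound.

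At large amplitude the optimal time is $(1+o(1))\,\alpha n/(gm_n)$, which is asymptotic to $\sqrt{\pi/2}\,\alpha\sqrt n/g$ for many qubits. Within the class (18), extra coupler levels, auxiliary qubits, classical drives and initial squeezing cannot improve this leading term. It remains open whether the factor $\sqrt L$ can be removed at the smallest admissible amplitudes.
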